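\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gum}{\mathrm{Gum}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\convw}{\rightsquigarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit laws of the sup-norm estimator]{Which limit laws can the sup-norm estimator of a gradually varying mean have? Arbitrary extremal sets and exact critical values}
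\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a smooth mean $\mu$ leaves a corridor around a benchmark $g(\mu)$ can be tested with a kernel estimator $\hat d_{\infty,n}$ of $d_\infty=\sup_t|\mu(t)-g(\mu)|$. B\"ucher, Dette and Heinrichs found a Gumbel limit for this estimator when the supremum is attained on a set of positive measure. Otherwise they obtained, under a concavity condition, a degenerate limit and a one-sided bound. We determine the asymptotic distribution for every mean with a Lipschitz second derivative and for their whole range of bandwidths $h_n$. Either finitely many points give a normal or an intermediate regime, or a Poisson approximation holds. In the Poisson regime, and for regular bandwidth sequences, every mean has a Gumbel limit along a set of sample sizes of density one. The exceptional sample sizes cannot be removed, and for polynomial bandwidths we identify all laws that they can produce. Finally, we construct critical values of asymptotically exact level. Without a shape condition, the quantiles of $\hat d_{\infty,n}-d_\infty$ can be estimated consistently for every mean if and only if $nh_n^7(\log n)^{13}\to0$. Under the concavity condition this restriction is not needed.
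\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Much of change point analysis deals with means that are constant between a few breaks; see \citet{AH} for a survey. For temperature records and many other series a smooth trend is more plausible \citep{VD}. One then wants to know whether the trend moves far enough from a reference value to matter. \citet{DW} measure this by the time spent outside a corridor. \citet{BDH}, referred to as BDH below, use the largest deviation. In the model $X_{i,n}=\mu(i/n)+\eps_i$ they test
\begin{equation}\label{hyp}
H_0:\ d_\infty=\sup_{t\in[x_0,x_1]}|\mu(t)-g(\mu)|\le\Delta\qquad\text{vs.}\qquad H_1:\ d_\infty>\Delta
\end{equation}
by means of a local linear plug-in estimator $\hat d_{\infty,n}$.

Their main result (Theorem 3.1 in the arXiv version, whose numbering we use) depends on the set $\Ec$ on which the supremum is attained. If $\Ec$ has positive Lebesgue measure, the standardized estimator has a Gumbel limit. If $\Ec$ is a null set, as it is for an ordinary peak, and a concavity condition holds, the same statistic tends to $-\infty$. Their Theorem 4.2 adds a stochastic upper bound for this case, but the distribution is left open.

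The closest later work is \citet{H26}. It allows a time-varying long-run variance, assumes that the extremal set consists of finitely many intervals and points, and again treats isolated points by a one-sided Gumbel bound. \citet{BD} remove the shape condition and give a test for \eqref{hyp} aimed at the nominal level, but they replace $\hat d_{\infty,n}$ by a multiscale statistic. For functional time series, \citet{B26} replaces the supremum by a smooth approximation. For a single non-degenerate peak and suitable bandwidths, asymptotic normality of the estimated peak height is classical \citep{Mu}. None of these papers gives the law of $\hat d_{\infty,n}$ for a general mean.

One would like to know that every smooth mean leads to a non-degenerate limit, and that the corresponding quantiles can be estimated. For stationary errors we decide how far these two statements are true. Section~\ref{sec2} fixes the setting. Section~\ref{sec3} gives the asymptotic distribution without any condition on $\Ec$. The first statement turns out to be false: for some smooth unimodal means no standardization has a non-degenerate limit. In the regime where this happens, a Gumbel limit nevertheless holds for almost all sample sizes. Section~\ref{sec4} constructs a test based on $\hat d_{\infty,n}$ whose rejection probability tends to $\alpha$ on the whole boundary of $H_0$. It also finds the exact bandwidth threshold beyond which the second statement fails. The proofs are in the appendix.

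We write $\convw$ for weak convergence, $\lambda$ for Lebesgue measure and $\Gum(x)=\exp(-e^{-x})$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\xi$ is a standard normal variable.

\section{The testing problem and basic assumptions}\label{sec2}

We observe $X_{i,n}=\mu(i/n)+\eps_i$ for $i=1,\dots,n$. Fix $0\le x_0<x_1\le1$ and a real functional $g$, and let $\|\cdot\|_\infty$ be the sup-norm on $[x_0,x_1]$. On this interval put
\[
d=\mu-g(\mu),\quad d_\infty=\|d\|_\infty,\quad \psi=d_\infty-|d|,\quad \Ec=\{\psi=0\},\quad F(y)=\lambda\{\psi\le y\}.
\]
Let $\hat\mu_h(t)$ be the intercept $b_0$ of the minimizer of
\[
\sum_{i=1}^n\{X_{i,n}-b_0-b_1(i/n-t)\}^2K\big((i/n-t)/h\big).
\]
Given a bandwidth $h=h_n$ and an estimator $\hat g_n$ of $g(\mu)$, the statistic of BDH is
\[
\hat d_{\infty,n}=\sup_{t\in I_n}|\hat d_n(t)|,\qquad \hat d_n=2\hat\mu_{h/\sqrt2}-\hat\mu_h-\hat g_n,\qquad I_n=[x_0\vee h,\ x_1\wedge(1-h)].
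\]
We abbreviate $L=\log n$. The next three assumptions are in force throughout.

\begin{assumption}\label{aK}
The kernel $K$ is a symmetric probability density that vanishes outside $[-1,1]$. It is absolutely continuous on $\R$, with a derivative of bounded variation.
\end{assumption}

\begin{assumption}\label{aE}
The errors $\eps_i=G(\dots,\eta_{i-1},\eta_i)$ are centered functions of i.i.d.\ variables $\eta_j$ and lie in $\mathcal L_p$ for some $p>2$. If $\eps_i^*$ is obtained by replacing $\eta_0$ with an independent copy, then $\ex|\eps_i-\eps_i^*|^p$ decays geometrically. Moreover $\sigma^2=\sum_{i\in\mathbb Z}\ex[\eps_0\eps_i]>0$.
\end{assumption}

\begin{assumption}\label{aM}
The second derivative $\mu''$ exists and is Lipschitz continuous, and
\[
nh^7L\to0,\qquad L=O(n^{1-2/p}h),\qquad \hat g_n-g(\mu)=o_\pr\big((nhL)^{-1/2}\big).
\]
\end{assumption}

Assumption~\ref{aK} covers the quartic kernel used by BDH and the Epanechnikov kernel. BDH take $p=4$, and every bandwidth allowed by their theorem is allowed here. Their shape condition, which we use only where it is mentioned, is the following.

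\begin{assumption}\label{aC}
For some $\gamma>0$, the function $d$ is concave on $[x_0,x_1]\cap(t-\gamma,t+\gamma)$ whenever $d(t)=d_\infty$, and convex there whenever $d(t)=-d_\infty$.
\end{assumption}

Finally, let $K^*(x)=2\sqrt2K(\sqrt2x)-K(x)$ and $\Lambda=\|(K^*)'\|_2/\|K^*\|_2$. With a two-sided Brownian motion $B$, define
\[
r=r_n=\frac{\sqrt{nh}}{\sigma\|K^*\|_2},\qquad T_n=r(\hat d_{\infty,n}-d_\infty),\qquad Z(s)=\frac1{\|K^*\|_2}\int K^*(x-s)\diff B(x).
\]

\section{Weak convergence of $\hat d_{\infty,n}$ for arbitrary extremal sets}\label{sec3}

The case $d_\infty=0$ is settled by BDH, so let $d_\infty>0$ in this section. Define the \emph{order} of $t\in\Ec$ as $k_t=1$ if $d'(t)\ne0$, as $k_t=2$ if $d'(t)=0\neq d''(t)$, and as $k_t=3$ otherwise. The regime is determined by
\[
k=\max_{t\in\Ec}k_t\qquad\text{and}\qquad\theta_n=rh^k\asymp(nh^{2k+1})^{1/2}.
\]
If $k=3$, then $\theta_n\to0$ by Assumption~\ref{aM}. If $k\le2$, every extremal point is isolated and $\Ec$ is finite.

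Introduce a measure $m_n$ on $[x_0,x_1]$ and a function $N_n$ on $[0,\infty)$ by
\[
m_n(\mathrm dt)=\tfrac12\,\ex\big|\Lambda\xi/h+rd'(t)\big|\diff t,\qquad N_n(u)=\int\varphi(u+r\psi)\diff m_n .
\]
For $t\in\Ec$ let $t_n$ be the point of $I_n$ nearest to $t$. Put $S_t=\R$ if $x_0<t<x_1$, $S_t=[1,\infty)$ if $t\in\{0,1\}$, and $S_t=[0,\infty)$ otherwise.

\begin{theorem}\label{thm:main}
Suppose that $\theta_n\to\theta\in[0,\infty]$, as is always the case along a subsequence.
\begin{enumerate}
\item If $\theta=0$, then $N_n(u)\to\infty$ for each fixed $u$, and
\[
\sup_{u\ge0}\big|\pr(T_n\le u)-e^{-N_n(u)}\big|\to0 .
\]
\item If $0<\theta<\infty$, then $T_n\convw\max_{t\in\Ec}Y_t$, and the limit has a continuous distribution function. The $Y_t$ are independent. If $k_t=k$, then $Y_t$ is distributed as
\[
\sup_{s\in S_t}\Big\{Z(s)-\theta\,\frac{|d^{(k)}(t)|}{k!}\,|s|^k\Big\}.
\]
If $k_t<k$, then $Y_t$ is standard normal for $t\in(0,1)$ and equals $-\infty$ for $t\in\{0,1\}$.
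\item If $\theta=\infty$, then
\[
\sup_{u\in\R}\Big|\pr(T_n\le u)-\prod_{t\in\Ec}\Phi\big(u+r\psi(t_n)\big)\Big|\to0 .
\]
In particular, if $\Ec$ has $q\ge1$ points in $(0,1)$, then $T_n$ has the limit law $\Phi^q$.
\end{enumerate}
\end{theorem}

By Rice's formula, $N_n(u)$ is half the expected number of crossings of the curve $u+r\psi$ by $Z(\cdot/h)$. Poisson approximations for sufficiently regular high curves are classical; see \citet{Hu}. Here the curve may have an unbounded number of increasingly steep valleys, so we give a direct proof.

Case (1) contains every mean with a degenerate extremal point, and hence every infinite extremal set. We now ask which limits it produces. For large $n$, define $u_n$ and $a_n$ by
\[
N_n(u_n)=1,\qquad a_n=-N_n'(u_n).
\]
Call $\psi$ \emph{regular} if $\sup_{y>0}F(2y)/F(y)<\infty$ and, for some $y_0>0$, the set $\{\psi\le y_0\}$ is a finite union of intervals on which $\psi$ is monotone. This holds if $k\le2$, if $\mu$ is analytic, and under Assumption~\ref{aC} (see \eqref{homoth}).

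\begin{theorem}\label{thm:gumbel}
Let $\theta_n\to0$.
\begin{enumerate}
\item If $\psi$ is regular or $\lambda(\Ec)>0$, then $a_n=u_n+O(1)$ and
\begin{equation}\label{gum}
a_n(T_n-u_n)\convw\Gum .
\end{equation}
\item Suppose that, for some $\zeta<1$, the sequence $h_n$ is eventually non-increasing and $n^\zeta h_n$ is eventually non-decreasing. Then, with no further condition on $\mu$, \eqref{gum} holds along a set of integers $n$ of natural density one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\theta_n\to0$ and $F(y)\sim c_Fy^\beta$ as $y\downarrow0$, where $c_F>0$ and $\beta\ge0$. If $\beta>0$, let $\psi$ be regular. Then $\tilde u_n(T_n-\tilde u_n)\convw\Gum$, where
\[
\tilde u_n=\sqrt{2\log w_n-\beta\log(2\log w_n)},\qquad w_n=\frac{\Lambda\,c_F\,\Gamma(1+\beta)}{2\pi h\,r^\beta}.
\]
\end{corollary}

\begin{remark}\label{rem}
(i) For $\beta=0$ we have $c_F=\lambda(\Ec)$ and recover Theorem 3.1(1) of BDH. For a single interior extremal point $t$ with $d''(t)\ne0$, we have $\beta=1/2$ and $w_n=\Lambda(2\pi|d''(t)|rh^2)^{-1/2}$. The limit is then Gumbel, intermediate or normal according as $nh^5$ tends to zero, to a positive constant or to infinity.

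(ii) The refined Gumbel test in Section 4 of BDH centers $T_n$ at $\hat\ell$, where $\hat\ell^2=2\log\{\Lambda\lambda(\hat\Ec_n)/(2\pi h)\}$. With probability tending to one, their set $\hat\Ec_n$ contains $I_n\cap\{r\psi\le1\}$, so that $\hat\ell^2\ge2\log w_n-O(1)$. If $\beta>0$ in Corollary~\ref{cor}, then $\hat\ell^2-\tilde u_n^2\to\infty$ in probability. The rejection probability of that test at $d_\infty=\Delta$ therefore tends to zero.
\end{remark}

The exceptional set in Theorem~\ref{thm:gumbel}(2) is necessary. For a probability measure $\nu$ with compact support in $(0,\infty)$, put
\[
G_\nu(x)=\exp\Big(-\int e^{-vx}\,\nu(\mathrm dv)\Big).
\]
This law is of Gumbel type only if $\nu$ is a point mass, since otherwise $\log(-\log G_\nu)$ is strictly convex.

\begin{theorem}\label{thm:all}
Let $h=n^{-\kappa+o(1)}$ with $1/7<\kappa<1$. Put $\ell_n=\sqrt{2\log(1/h)}$ and $v_*=\sqrt{(7\kappa-1)/(6\kappa)}$.
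\begin{enumerate}
\item If $k=3$, then $\ell_n(T_n-u_n)$ is tight. Each of its subsequential limit laws is $G_\nu$ for a probability measure $\nu$ on $[v_*,1]$.
\item Let $g=\hat g_n=0$. There is a fixed unimodal $\mu$, with a single extremal point, for which all these laws occur as subsequential limits. For this $\mu$, no affine standardization of $\hat d_{\infty,n}$ has a non-degenerate limit.
\end{enumerate}
\end{theorem}

\section{A test with exact asymptotic level}\label{sec4}

The regime and the standardization depend on the unknown mean. We therefore estimate
\[
H_{n,\mu}(y)=\pr_\mu(\hat d_{\infty,n}-d_\infty\le y)
\]
directly, by adding simulated noise to a pilot estimate of $d$. The pilot is oversmoothed, as in \citet{HM}. In this section $d_\infty=0$ is allowed.

For $b>0$, divide $[x_0,x_1]$ into $\lceil(x_1-x_0)/b\rceil$ \emph{blocks} of equal length. On each block fit a polynomial to the data by least squares and subtract $\hat g_n$. Write $\check d_Q$ for the result with degree two and $b=(n^2h)^{-1/13}$. Write $\check d_A$ for the result with degree zero and $b=hL^3$. Under Assumption~\ref{aC} we choose between the two according to the estimated width of the near-extremal set:
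\[
\hat W=\frac1h\,\lambda\Big\{\|\check d_Q\|_\infty-|\check d_Q|\le\frac L{\sqrt{nh}}\Big\},\qquad
\check d_C=\begin{cases}\check d_Q&\text{if }\hat W\le L^{\log L},\\ \check d_A&\text{otherwise.}\end{cases}
\]
These tuning sequences are chosen for the asymptotic theory; we make no claim about small samples.

Let $\hat\sigma=\sigma+o_\pr(1/L)$. The estimator of \citet{WZ} used by BDH has error $O_\pr(n^{-1/3})$ when $p\ge4$, and so qualifies. Let $\hat r$ be $r$ with $\sigma$ replaced by $\hat\sigma$, and take $Z$ independent of the data. For a pilot $\check d$, let $\hat H_n$ be the distribution function, given the data, of
\begin{equation}\label{boot}
\sup_{t\in I_n}\big|\check d(t)+Z(t/h)/\hat r\big|-\|\check d\|_\infty .
\end{equation}
Fix $\alpha\in(0,1)$ and let $\hat q_n$ be the $(1-\alpha)$-quantile of $\hat H_n$. We reject $H_0$ if
\begin{equation}\label{test}
\hat d_{\infty,n}>\Delta+\hat q_n .
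\end{equation}

\begin{theorem}\label{thm:test}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $nh^7L^{13}\to0$ and $\check d=\check d_Q$;
\item[(b)] Assumption~\ref{aC} is satisfied and $\check d=\check d_C$.
\end{enumerate}
Then $\sup_y|\hat H_n(y)-H_{n,\mu}(y)|=o_\pr(1)$, and
\begin{equation}\label{calib}
H_{n,\mu}(\hat q_n)=1-\alpha+o_\pr(1),\qquad \pr(\hat d_{\infty,n}-d_\infty>\hat q_n)\to\alpha .
\end{equation}
The rejection probability of \eqref{test} tends to $0$, $\alpha$ or $1$ according as $d_\infty<\Delta$, $d_\infty=\Delta$ or $d_\infty>\Delta$.

In case {\rm(a)}, \eqref{calib} also holds along every sequence of means $\mu_n$ for which $\mu_n''$ and its Lipschitz constant are bounded and the conditions on $\hat g_n$ and $\hat\sigma$ are met.
\end{theorem}

Thus, in case (a), the level is asymptotically exact uniformly over a smoothness class. The additional logarithmic factor in (a) cannot be improved by any method, even if only pointwise consistency is required.

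\begin{theorem}\label{thm:lower}
Let the errors be i.i.d.\ standard normal, let $g=\hat g_n=0$, and suppose that $\limsup nh^7L^{13}>0$. For every sequence of statistics $\hat q_n$ there is a fixed $\mu$, with Lipschitz second derivative and $d_\infty>0$, such that $H_{n,\mu}(\hat q_n)$ does not converge to $1-\alpha$ in $\pr_\mu$-probability.
\end{theorem}

\appendix
\section{Proofs}

\subsection{Preliminaries}

The letters $c,C$ denote positive constants that do not depend on $n$, and $n$ is always large. We write ``whp'' for ``with probability tending to one''. A \emph{cell} is a subinterval of $[x_0,x_1]$ of length at most $h$. Note that $\log(1/h)\asymp L$.

The process $Z$ is stationary Gaussian with unit variance. By Assumption~\ref{aK} it has the continuous derivative $Z'(s)=\|K^*\|_2^{-1}\int B(s+x)\diff(K^*)'(x)$, which has variance $\Lambda^2$ and satisfies $\ex\sup_{[0,2]}|Z'|<\infty$. The correlation function $\rho$ of $Z$ vanishes outside $(-2,2)$. It satisfies $\rho(x)<1$ for $x\ne0$ and $1-\rho(x)\sim\Lambda^2x^2/2$ at zero. Hence, for some $c_0>0$,
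\begin{equation}\label{rho}
1-\rho(x)\ge2c_0x^2,\qquad0\le x\le2 .
\end{equation}
Rice's formula for a constant level gives
\begin{equation}\label{tail}
\pr\big(\sup\nolimits_{[0,1]}|Z|>u\big)\le Ce^{-u^2/2},\qquad u\ge0 .
\end{equation}
Therefore $Z(s)=o(|s|)$ almost surely as $|s|\to\infty$, and $Z_h=Z(\cdot/h)$ satisfies $\|Z_h\|_\infty=O_\pr(\sqrt L)$.

\begin{lemma}\label{lem:anti}
Let $S\ne\emptyset$ be covered by $J\ge2$ unit intervals, and let $e$ be a bounded function on $S$. If $M=\sup_S(e+Z)$ or $M=\sup_S|e+Z|$, then for $\delta\ge0$
\[
\sup_u\pr(|M-u|\le\delta)\le C\big(\delta\sqrt{\log J}+1/J\big),
\]
where $C$ depends only on $K$. Since $J$ may be increased, $M$ has no atoms.
\end{lemma}

\begin{proof}
By Markov's inequality, $|Z'|\le J^2$ on all $J$ intervals outside an event of probability $C/J$. Cut each interval into $J^4$ equal pieces. Outside that event, $M$ is within $J^{-2}$ of a maximum of at most $2J^5$ variables of the form $\pm Z(s_i)+\text{constant}$. Nazarov's inequality \citep{CCK} states that a maximum of $q$ jointly Gaussian variables with unit variances and arbitrary means falls in a given interval of length $\delta$ with probability at most $\delta(\sqrt{2\log q}+2)$. The claim follows.
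\end{proof}

For a bounded function $e$ on $[x_0,x_1]$ put
\[
M(e)=\sup_{I_n}|re+Z_h|-r\|e\|_\infty,\qquad\text{and let}\qquad M_n=\sup_{I_n}(Z_h-r\psi).
\]

\begin{lemma}\label{lem:gauss}
The Kolmogorov distance between the laws of $T_n$ and $M(d)$ tends to zero, also along sequences $\mu_n$ as in Theorem~\ref{thm:test}. If $\mu$ is fixed and $d_\infty>0$, then $M(d)$ may be replaced by $M_n$.
\end{lemma}

\begin{proof}
By \citet{BLW}, under Assumption~\ref{aE} the errors can be realized jointly with a Brownian motion $B$ so that $\sum_{i\le n}\eps_i-\sigma B(n)=o(n^{1/p})$ almost surely. We have $n^{1/p}=O(\sqrt{nh/L})$. Integration by parts thus gives
\begin{equation}\label{kmt}
\Big|\sum_{i\in U}w(i)\eps_i-\sigma\int_Uw\diff B\Big|\le\Big(\sup_U|w|+\int_U|w'|\Big)\,o_\pr\big(\sqrt{nh/L}\big),
\end{equation}
uniformly over intervals $U\subset(0,n]$ and Lipschitz functions $w$.

For $t\in I_n$ let $z_i=(i/n-t)/h$. Then $s_j=(nh)^{-1}\sum_iz_i^jK(z_i)$ equals $\int z^jK(z)\diff z+O(1/(nh))$, uniformly in $t$. The weights of $\hat\mu_h(t)$ are
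\[
\frac{K(z_i)}{nh}\,\frac{s_2-s_1z_i}{s_0s_2-s_1^2}.
\]
They reproduce linear functions, so the bias is $\frac12h^2\mu''(t)\int z^2K(z)\diff z+O(h^3+h/n)$. The leading term cancels in $\hat d_n$, and the remainder is $o(1/(r\sqrt L))$.

The stochastic part of $\hat\mu_h(t)$ is $A_0+O((|A_0|+|A_1|)/(nh))$, where $A_j=(nh)^{-1}\sum_iz_i^jK(z_i)\eps_i$. By \eqref{kmt}, and \eqref{tail} for the kernels $z^jK(z)$, we have $\sup_{I_n}|A_j|=O_\pr(\sqrt L/r)$. Since $L=o(nh)$, a second use of \eqref{kmt} and Brownian scaling give a version of $Z$ such that
\[
\sup_{I_n}|r(\hat d_n-d)-Z_h|=o_\pr(L^{-1/2}).
\]
Lemma~\ref{lem:anti} with $J=\lceil1/h\rceil$ proves the first claim.

Let $d_\infty>0$ and $D=I_n\cap\{|d|\ge d_\infty/2\}$. As $\|Z_h\|_\infty=o_\pr(r)$ and $\min_{I_n}\psi\to0$, we have whp
\[
M(d)=\sup_D\{\operatorname{sgn}(d)Z_h-r\psi\},\qquad M_n=\sup_D(Z_h-r\psi).
\]
The parts of $D$ where $d>0$ and where $d<0$ are more than $2h$ apart. By independence and symmetry, the two right-hand sides have the same law.
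\end{proof}

The next proof uses the record method, in which a crossing is counted only if it is the first one; see \citet{Ry} and \citet{AW}.

\begin{proposition}\label{prop:poisson}
There is a non-increasing function $\epsilon(u)$, depending only on $K$ and tending to zero as $u\to\infty$, with the following property. Let $f\ge0$ be Lipschitz on $[a,b]$, let $u_0\ge0$, and let $\Bc\subset[a,b]$ be a Borel set. Suppose that for each $s\in[a,b]\setminus\Bc$ we have $s\ge a+2$, the derivative $f'(s)$ exists, and
\begin{equation}\label{semi}
f(s-x)\ge f(s)-xf'(s)-c_0\{u_0+f(s)\}x^2,\qquad0\le x\le2 .
\end{equation}
Put $\iota_u=\frac12\varphi(u+f)\,\ex|\Lambda\xi+f'|$ and $N(u)=\int_a^b\iota_u$. Then, for $u\ge u_0$,
\[
\Big|\pr\Big(\sup_{[a,b]}(Z-f)\le u\Big)-e^{-N(u)}\Big|\le\epsilon(u)\{1+N(u)\}+2\int_\Bc\iota_u .
\]
\end{proposition}

\begin{proof}
Let $Y=Z-f$ and $Y^*(s)=\max_{[a,s]}Y$. The path $Y^*$ is Lipschitz, with derivative $(Y')^+\mathbf 1\{Y=Y^*\}$ almost everywhere. For Borel $w\ge0$, a change of variables gives
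\[
\int w(u)\mathbf 1\{Y(a)\le u<Y^*(t)\}\diff u=\int_a^tw(Y(s))\,Y'(s)^+\,\mathbf 1\{Y(s)=Y^*(s)\}\diff s .
\]
The process $R_s(x)=Z(s-x)-\rho(x)Z(s)$ is independent of $Z(s)$, and $R_s'(0)=-Z'(s)$. Write $v=u+f$ and $Q(t)=\pr(Y^*(t)\le u)$. Taking expectations and integrating out $Z(s)$, we obtain for almost every $u$
\begin{equation}\label{record}
Q(a)-Q(t)=\int_a^t\varphi(v(s))\,\ex\big[Y'(s)^+\mathbf 1_{A_s}\big]\diff s,
\end{equation}
where
\[
A_s=\{R_s(x)+\rho(x)v(s)\le v(s-x)\text{ for all }0\le x\le s-a\}.
\]
For almost every $u$, this holds simultaneously for $t$ in a countable dense set containing $a$ and $b$, and then for all $t$ by monotonicity. Fix such a $u\ge u_0$, and put $\iota^+=\varphi(v)\,\ex(\Lambda\xi-f')^+\le2\iota_u$.

Let $s\notin\Bc$. The constraints in $A_s$ with $x\ge2$ say that $Y^*(s-2)\le u$. This event is independent of $Z'(s)$. If a constraint with $0<x\le2$ fails, then \eqref{rho} and \eqref{semi} give $R_s(x)>-xf'(s)+c_0ux^2$. In that case
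\[
Y'(s)\le\omega_s(u):=\sup_{0<x\le2}\big\{R_s(x)/x-R_s'(0)-c_0ux\big\}.
\]
The law of $\omega_s(u)$ does not depend on $s$. We have $0\le\omega_s(u)\le2\sup_{[0,2]}|R_s'|$, and $\omega_s(u)\downarrow0$ as $u\to\infty$ because $R_s(x)/x\to R_s'(0)$ as $x\to0$. Hence $\ex\,\omega_0(u)\downarrow0$. By \eqref{record}, for almost every $s\notin\Bc$,
\[
0\le Q'(s)+\iota^+(s)Q(s-2)\le\varphi(v(s))\,\ex\,\omega_0(u).
\]
Moreover $\varphi(v)\le C\iota_u$, and $0\le Q(s-2)-Q(s)\le Ce^{-u^2/2}$ by \eqref{tail}. Consequently
\[
|Q'+\iota^+Q|\le\epsilon_1(u)\,\iota_u\quad\text{a.e.\ outside }\Bc,\qquad \epsilon_1(u)=C\{\ex\,\omega_0(u)+e^{-u^2/2}\}.
\]
On $\Bc$, both $-Q'$ and $\iota^+Q$ lie in $[0,2\iota_u]$. Integrating the derivative of $Q(s)\exp(-\int_s^b\iota^+)$ yields
\[
\Big|Q(b)-Q(a)\exp\Big(-\int_a^b\iota^+\Big)\Big|\le\epsilon_1(u)N(u)+2\int_\Bc\iota_u .
\]
Finally, $\iota^+=\iota_u-\frac12\varphi(v)v'$. Thus $|\int_a^b\iota^+-N(u)|$ and $1-Q(a)$ are both at most $1-\Phi(u)$. This proves the bound with $\epsilon=\epsilon_1+2(1-\Phi)$ for almost every $u\ge u_0$. Right-continuity extends it to all $u\ge u_0$.
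\end{proof}

\subsection{Proofs for Section \ref{sec3}}

The density of $m_n$ lies between two constant multiples of $1/h+r|d'|$, so its total mass is at most $Cn$. Near an extremal point $t$ of order $k$ we have $\psi(t+x)\le C|x|^k$. Hence
\begin{equation}\label{W}
W_n:=F(1/r)/h\ge c\,\theta_n^{-1/k},\qquad m_n\{r\psi\le1\}\ge cW_n .
\end{equation}

\begin{lemma}\label{lem:cell}
Uniformly over cells $U$, $u\ge0$ and $y\ge1$,
\[
\int_U\varphi(u+r\psi)\diff m_n\le C\varphi(u),\quad m_n\{r\psi\le y\}\le\frac{Cy}h,\quad\int_{\{r\psi>L\}}\varphi(u+r\psi)\diff m_n=o(1).
\]
\end{lemma}

\begin{proof}
On $U$, the function $d'$ is within $C_1h^2$ of an affine function $l$. The integral of $r|d'|$ over $U\cap\{|l|\le C_1h^2\}$ is $O(rh^3)=o(1)$. The rest of $U$ consists of at most two intervals on which $d$ is monotone, and hence of at most four on which $\psi$ is monotone. For non-increasing $w\ge0$, substitution gives
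\[
\int_Uw(r\psi)\diff m_n\le C\Big(w(0)+\int_0^\infty w\Big).
\]
The first two bounds follow with $w=\varphi(u+\cdot)$ and $w=\mathbf 1_{[0,y]}$. The last integral is at most $Cn\varphi(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:gauss} we may replace $T_n$ by $M_n$.

(1) We apply Proposition~\ref{prop:poisson} to $f(s)=r\psi(hs)$ on $[a,b]=I_n/h$. Fix $D\ge2$ with $D^{-2}\le c_0$. Let $\Bc$ consist of the points within distance $D$ of $a$ or $b$, together with those where $|d(hs)|<d_\infty/2$. For $s\notin\Bc$, the function $d$ has no zero in $h[s-D,s+D]$. So on $[s-D,s+D]$ the derivative $f''$ is Lipschitz with constant $O(rh^3)\le1$, and
\[
0\le f(s+D)+f(s-D)\le2f(s)+D^2f''(s)+D^3/3 .
\]
Together with Taylor's formula this gives, for $0\le x\le2$,
\[
f(s-x)\ge f(s)-xf'(s)-x^2\{f(s)/D^2+(D+2)/6\}.
\]
Thus \eqref{semi} holds with $u_0=(D+2)/(6c_0)$.

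The sets $h\Bc$ and $[x_0,x_1]\setminus I_n$ are covered by $\{r\psi>L\}$ and a bounded number of cells. Also $|\psi'|=|d'|$ almost everywhere, so $\iota_u(s)\diff s$ corresponds to $\varphi(u+r\psi)\diff m_n$ under $t=hs$. By Lemma~\ref{lem:cell}, uniformly in $u\ge u_0$,
\begin{equation}\label{pois}
|\pr(M_n\le u)-e^{-N_n(u)}|\le\epsilon(u)\{1+N_n(u)\}+C\varphi(u)+o(1).
\end{equation}
The function $N_n$ decreases continuously and strictly to zero, and $N_n(u)\ge cW_n\varphi(u+1)\to\infty$ for fixed $u$ by \eqref{W}. For fixed $A>0$, the solution $u_{n,A}$ of $N_n(u)=A$ therefore tends to infinity. The bound \eqref{pois} is $o(1)$ uniformly in $u\ge u_{n,A}$. For smaller $u$, both $\pr(M_n\le u)$ and $e^{-N_n(u)}$ are at most $e^{-A}+o(1)$ by monotonicity. Let $A\to\infty$.

(2) and (3). Here $k\le2$ and $\Ec$ is finite. Near $t\in\Ec$, the derivative $\psi'(t+x)$ has the sign of $x$ and modulus at least $c|x|^{k_t-1}$. Choose $\gamma>0$ so small that the sets $U_t=I_n\cap[t-\gamma,t+\gamma]$ are a fixed positive distance apart and
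\begin{equation}\label{growth}
\psi(t_n+x)-\psi(t_n)\ge c|x|^{k_t}\qquad\text{whenever }t_n+x\in U_t .
\end{equation}
On the rest of $I_n$, $\psi$ is bounded away from zero. Hence whp $M_n=\max_tM_{n,t}$, where the variables $M_{n,t}=\sup_{U_t}(Z_h-r\psi)$ are independent.

Suppose that $rh^{k_t}\to\infty$. By \eqref{growth} and stationarity, $M_{n,t}+r\psi(t_n)$ lies stochastically between $Z(0)$ and $\sup_s\{Z(s)-crh^{k_t}|s|^{k_t}\}$. The latter tends to $Z(0)$ almost surely, so $M_{n,t}+r\psi(t_n)\convw\xi$. Here $r\psi(t_n)=0$ if $t\in(0,1)$, and $r\psi(t_n)\to\infty$ if $t\in\{0,1\}$. This proves (3), and it treats the points with $k_t<k$ in (2).

Suppose that $k_t=k$ and $0<\theta<\infty$. By stationarity and time reversal, $M_{n,t}$ is distributed as
\[
\sup\{Z(s)-r\psi(t\pm hs):\ s\in S_t,\ |s|\le\gamma/h\},
\]
with the minus sign if $t=x_1$. The drift is at least $c|s|^k$ and converges locally uniformly to $\theta|d^{(k)}(t)||s|^k/k!$. Since $Z(s)=o(|s|)$, the supremum converges almost surely to the one in (2). That supremum is attained, so it has no atoms by Lemma~\ref{lem:anti}.
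\end{proof}

For the remaining proofs of this subsection $\theta_n\to0$, so that $u_n\to\infty$. Put $v_n=u_n+r\psi$, and let $\pi_n$ be the probability measure $\varphi(v_n)\diff m_n$. Then
\begin{equation}\label{tilt}
a_n=\int v_n\diff\pi_n,\qquad N_n(u_n+z)=e^{-z^2/2}\int e^{-zv_n}\diff\pi_n .
\end{equation}
We first locate the values of $r\psi$ that carry the mass of $\pi_n$. Define
\[
\gamma_n(y)=\sqrt{2\log\big(1\vee m_n\{\psi\le y\}\big)},\qquad y\ge0.
\]
Since $m_n\{\psi\le y\}\,\varphi(u_n+ry)\le1$,
\begin{equation}\label{upper}
\gamma_n(y)\le u_n+ry+2\qquad\text{for all }y\ge0 .
\end{equation}
Call an integer $j\ge0$ \emph{active} if this bound is nearly attained, in the sense that
\begin{equation}\label{active}
\gamma_n(y)\ge u_n+ry-2\qquad\text{at }y=(j+1)/r .
\end{equation}
If $j$ is not active, then
\[
\pi_n\{j\le r\psi<j+1\}\le e^{(u_n+j-1)^2/2}\varphi(u_n+j)\le e^{-(u_n+j)}.
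\]
Summing over these $j$ gives
\begin{equation}\label{inactive}
\int_{\{\lfloor r\psi\rfloor\text{ not active}\}}e^{v_n/2}\diff\pi_n\le Ce^{-u_n/2}\to0 .
\end{equation}
In particular, active integers exist. They are at most $C\sqrt L$, because $m_n$ has mass at most $Cn$. Let $j_n^-$ and $j_n^+$ be the smallest and the largest. Suppose that, along some sequence of sample sizes,
\begin{equation}\label{spread}
(j_n^+-j_n^-)/(u_n+j_n^+)\to0 .
\end{equation}
Then \eqref{tilt} and \eqref{inactive} give $a_n\sim u_n+j_n^+$ and $N_n(u_n+x/a_n)\to e^{-x}$ for every $x$. By Theorem~\ref{thm:main}(1), \eqref{gum} holds along that sequence.

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
(1) There is a constant $A\ge1$ such that
\[
m_n\{r\psi\le y\}\le Cy^A\,m_n\{r\psi\le1\},\qquad y\ge1 .
\]
If $\lambda(\Ec)>0$, this follows from Lemma~\ref{lem:cell} and $m_n(\Ec)\ge c/h$. If $\psi$ is regular, the left side is at most $C\{F(y/r)/h+y\}\le Cy^AW_n$, and \eqref{W} applies. By \eqref{upper} at $y=1/r$, an active $j$ therefore satisfies
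\[
(u_n+j-1)^2\le(u_n+3)^2+C+2A\log(j+1).
\]
For large $n$ this forces $j\le4$. So \eqref{spread} holds, and $a_n=u_n+O(1)$ by \eqref{tilt} and \eqref{inactive}.

(2) We show that the active levels of $\psi$ almost decrease with $n$. Two distant levels can then be active together only for a short range of sample sizes.

Let $n_0\le n<n'\le2n_0$ with $n_0$ large. The assumption on the bandwidths gives
\[
1\le h_n/h_{n'}\le2,\qquad(n'/n)^{(1-\zeta)/2}\le r_{n'}/r_n\le\sqrt2 .
\]
The densities of $m_n$ and $m_{n'}$ are thus comparable, so $|\gamma_n-\gamma_{n'}|\le C$. Take $y=(j_n^-+1)/r_n$ and $y'=(j_{n'}^++1)/r_{n'}$. From \eqref{active} and \eqref{upper},
\[
u_n+r_ny\le u_{n'}+r_{n'}y+C,\qquad u_{n'}+r_{n'}y'\le u_n+r_ny'+C .
\]
Adding these inequalities gives $(r_{n'}-r_n)(y'-y)\le2C$. Moreover $r_{n'}-r_n\ge c\,r_{n_0}(n'-n)/n_0$. In terms of $z_n^\pm=(j_n^\pm+1)r_{n_0}/r_n$, we obtain
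\begin{equation}\label{mono}
z_{n'}^+\le z_n^-+C_1n_0/(n'-n).
\end{equation}

Fix $\delta\in(0,1)$, and call $n$ \emph{bad} if the ratio in \eqref{spread} is at least $\delta$. A bad $n\in[n_0,2n_0]$ satisfies
\[
z_n^+-z_n^-\ge\delta z_n^+,\qquad\delta u_n/\sqrt2\le z_n^+\le C\sqrt{\log n_0}.
\]
For a power of two $D\le n_0$, consider the bad $n\in[n_0,2n_0]$ with $D\le z_n^+<2D$. If two of them satisfy $n'-n\ge2C_1n_0/(\delta D)$, then $z_{n'}^+\le z_n^+-\delta D/2$ by \eqref{mono}. A maximal subset with such gaps therefore has at most $2/\delta+1$ elements. Hence there are at most $C_\delta n_0/D$ such $n$.

Only $D\ge\delta\min_{n\ge n_0}u_n/4$ can occur. Summing over $D$ shows that $[n_0,2n_0]$ contains $o(n_0)$ bad integers. So the bad integers have density zero for each $\delta$. Letting $\delta$ tend to zero slowly enough with $n$, we obtain \eqref{spread} along a set of density one.
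\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to show that
\begin{equation}\label{wn}
w_nu_n^{-\beta}e^{-u_n^2/2}\to1 .
\end{equation}
Indeed, this gives $u_n^2-\tilde u_n^2\to0$, and Theorem~\ref{thm:gumbel}(1) applies. Note that the density of $m_n$ differs from $\Lambda/(\sqrt{2\pi}h)$ by at most $r|d'|$.

Let $\beta>0$. Regularity gives $\int\varphi(u_n+r\psi)\,r|d'|\diff t\to0$. Integration by parts then yields
\[
1+o(1)=\frac{\Lambda e^{-u_n^2/2}}{2\pi h}\int_0^\infty F\Big(\frac z{ru_n}\Big)\Big(1+\frac z{u_n^2}\Big)e^{-z-z^2/(2u_n^2)}\diff z .
\]
Since $F(y)\le Cy^\beta$, dominated convergence shows that the integral is asymptotic to $c_F\Gamma(1+\beta)(ru_n)^{-\beta}$. This is \eqref{wn}.

Let $\beta=0$. The set $\Ec$ alone contributes at least $w_ne^{-u_n^2/2}$ to $N_n(u_n)$. For an upper bound, partition $[x_0,x_1]$ into equal cells of length at least $h/2$. As $\Ec$ is compact, the cells meeting $\{r\psi\le L\}$ have total length $\lambda(\Ec)+o(1)$. All but $o(1/h)$ of them contain an accumulation point of $\Ec$, because $\Ec$ has only countably many isolated points. At an accumulation point $d'=d''=0$, so $rh|d'|=O(rh^3)=o(1)$ on such a cell. These cells contribute at most $(1+o(1))w_ne^{-u_n^2/2}$. By Lemma~\ref{lem:cell}, everything else contributes $o(\varphi(u_n)/h)+o(1)$. This proves \eqref{wn}.
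\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Observe that $r^{-1/3}/h=h^{-v_*^2+o(1)}$.

(1) By \eqref{upper} and \eqref{W}, $u_n\ge\gamma_n(1/r)-3\ge(v_*+o(1))\ell_n$. By \eqref{active}, Lemma~\ref{lem:cell} and $j_n^+\le C\sqrt L$, we have $u_n+j_n^+\le(1+o(1))\ell_n$. In view of \eqref{inactive}, every subsequence has a further subsequence along which the law of $v_n/\ell_n$ under $\pi_n$ converges to some $\nu$ on $[v_*,1]$. Along it, \eqref{tilt} and \eqref{inactive} give $N_n(u_n+x/\ell_n)\to\int e^{-vx}\nu(\mathrm dv)$. Apply Theorem~\ref{thm:main}(1).

(2) We build a smooth staircase. The polynomial $P(x)=10x^3-15x^4+6x^5$ increases from $0$ to $1$ on $[0,1]$ and satisfies $P(x)\ge x^3$ there. Its first two derivatives vanish at both ends. A \emph{step} of height $H$ is a translate of the graph of $HP(x/H^{1/3})$, $0\le x\le H^{1/3}$. Its third derivative is bounded independently of $H$.

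Take heights $1/2=y_0>y_1>\cdots$ and lengths $l_1,l_2,\ldots$ with $\sum_j(l_j+y_j^{1/3})<\infty$. Define a non-decreasing function $\Psi$ on $[0,\infty)$ from right to left. It first equals $y_0$, then descends by a step to $y_1$, stays there for a length $l_1$, descends by a step to $y_2$, and so on. The pieces are placed so that they accumulate at $0$, and $\Psi(0)=0$. Then $\Psi''$ is Lipschitz and $\Psi'(0)=\Psi''(0)=0$. With $t_0=(x_0+x_1)/2$, put $\mu(t)=1-\Psi(|t-t_0|)$. This mean has $\Ec=\{t_0\}$ and $k=3$.

Choose a countable family of finitely supported laws on $(v_*,1)$ that is weakly dense among the laws on $[v_*,1]$. List it as $\nu_1,\nu_2,\ldots$, with each member occurring infinitely often. We choose the heights and lengths in stages. At stage $i$ write $\nu_i=\sum_{j=1}^Jp_j\delta_{b_j}$ with $b_1<\dots<b_J$. For a sample size $n=n_i$, append $J$ plateaus, in the order $j=J,\dots,1$, with
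\[
\text{height }\frac{1+(b_j-b_1)\ell_n}{r_n}\qquad\text{and length }\frac{\pi p_j}\Lambda\,h_n^{1-b_j^2}.
\]
These quantities tend to zero as $n\to\infty$. We may thus take $n_i>n_{i-1}$ so large that two conditions hold. First, $L/r_n$ lies strictly between the new heights and all earlier ones. Second, the sum of the new lengths and of the cube roots of the new heights is at most $2^{-i}\min_{i'<i}h_{n_{i'}}$; this is void for $i=1$.

Fix a member $\nu$ of the family, and let $n\to\infty$ through those $n_i$ with $\nu_i=\nu$. Put $u=b_1\ell_n-1+x/\ell_n$. The plateaus of stage $i$, on both sides of $t_0$, contribute to $N_n(u)$ the amount
\[
\sum_{j=1}^J\frac{2\pi p_j}\Lambda h^{1-b_j^2}\,\frac\Lambda{2\pi h}\,e^{-(b_j\ell_n+x/\ell_n)^2/2}\to\int e^{-vx}\nu(\mathrm dv).
\]
On each side, the rest of $\{r\psi\le L\}$ consists of an interval of length at most $h$ next to $t_0$ and of parts of $J+1$ steps. Each such part has length at most $(L/r)^{1/3}$, because $P(x)\ge x^3$. This rest is therefore covered by $h^{-v_*^2+o(1)}$ cells. By Lemma~\ref{lem:cell} it contributes at most $h^{b_1^2-v_*^2+o(1)}\to0$, and $\{r\psi>L\}$ contributes $o(1)$.

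Hence $N_n(u)\to\int e^{-vx}\nu(\mathrm dv)$. The limit is strictly decreasing in $x$ and equals one at $x=0$, so $u_n=b_1\ell_n-1+o(1/\ell_n)$. By Theorem~\ref{thm:main}(1), $G_\nu$ is a subsequential limit. The set of subsequential limits is closed and $\nu\mapsto G_\nu$ is continuous, so every $G_\nu$ occurs. These laws are not all of one type, and the convergence of types theorem gives the last claim.
\end{proof}

\subsection{Proofs for Section \ref{sec4}}

Consider a blockwise fit of degree at most two with $b\ge h$. Rescale a block to $[0,1]$ and call its design points $z_i$. The normalized Gram matrix converges to an invertible matrix. So the stochastic part of the fit is bounded on the block by $C\max_{j\le2}|(nb)^{-1}\sum_iz_i^j\eps_i|$. By \eqref{kmt} and the Gaussian tail bound, $r$ times its supremum over any deterministic collection of at most $J$ blocks, $J\ge2$, is
\begin{equation}\label{noise}
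O_\pr\big(\sqrt{(h/b)\log J}\big)+o_\pr(L^{-1/2}).
\end{equation}
The quadratic fit has bias $O(b^3)$. Put $\chi=nh^7=o(1/L)$. For $b=(n^2h)^{-1/13}$ we have $h/b=\chi^{2/13}$ and $nhb^6=\chi^{1/13}$. Thus, on any such collection,
\begin{equation}\label{pilot}
r\sup|\check d_Q-d|=O_\pr\big(\chi^{1/13}\sqrt{\log J}+\chi^{1/26}\big)+o_\pr(L^{-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Call a pilot \emph{admissible} if the Kolmogorov distance between the conditional law of $M(\check d)$ and the law of $M(d)$ is $o_\pr(1)$. We first check that this property suffices.

Multiplied by $r$, the variable \eqref{boot} differs from $M(\check d)$ by at most $|\hat\sigma/\sigma-1|\,\|Z_h\|_\infty=o_\pr(L^{-1/2})$. By Lemma~\ref{lem:anti}, applied conditionally on the data, this difference is negligible. Let $H_n^\circ$ be the continuous distribution function of $M(d)/r$. By admissibility and Lemma~\ref{lem:gauss}, both $\hat H_n$ and $H_{n,\mu}$ are uniformly close to $H_n^\circ$. As $\hat H_n$ is continuous whp, $H_n^\circ(\hat q_n)=1-\alpha+o_\pr(1)$. For small $\delta>0$, therefore, $\hat q_n$ lies whp between the $(1-\alpha\pm\delta)$-quantiles of $H_n^\circ$. This gives \eqref{calib}. For fixed $\mu$, both $\hat q_n$ and $\hat d_{\infty,n}-d_\infty$ are $o_\pr(1)$, which settles the cases $d_\infty\neq\Delta$.

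(a) If $\chi L^{13}\to0$, then \eqref{pilot} over all blocks gives $r\|\check d_Q-d\|_\infty=o_\pr(L^{-1/2})$. Since $|M(\check d_Q)-M(d)|\le2r\|\check d_Q-d\|_\infty$, the pilot is admissible by Lemma~\ref{lem:anti}. All bounds used for \eqref{calib} hold along the sequences $\mu_n$ in the theorem.

(b) There is $y_0>0$ such that, for $y\le y_0$, the set $\{\psi\le y\}$ has a bounded number of components, on each of which $\psi$ is convex with minimum zero. This is trivial if $d_\infty=0$. Otherwise, by compactness, the sets $\{\pm d\ge d_\infty-y\}$ lie in the $\gamma$-neighborhoods of $\{\pm d=d_\infty\}$ for small $y$. These neighborhoods are finite unions of intervals on which $\pm d$ is concave and attains $d_\infty$. Contracting each component towards a zero of $\psi$ shows that
\begin{equation}\label{homoth}
F(ay)\le aF(y)\qquad\text{for }a\ge1,\ ay\le y_0 .
\end{equation}
Let $W_n=F(1/r)/h$ and $\tau=L^{\log L}$. By \eqref{pilot}, $r\|\check d_Q-d\|_\infty=o_\pr(\sqrt L)$. Together with \eqref{homoth}, this gives $W_n\le\hat W\le CLW_n$ whp. Arguing along subsequences, it is enough to show that $\check d_Q$ is admissible if $W_n\le\tau$, and that $\check d_A$ is admissible if $W_n\ge\sqrt\tau$.

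\emph{The case $W_n\le\tau$.} Put $\psi^*=\min_{I_n}\psi$ and $A=\{\psi\le\psi^*+L/r\}$. Since $\|Z_h\|_\infty+r\|\check d_Q-d\|_\infty=o_\pr(L)$, whp none of the suprema in $M(d)$ and $M(\check d_Q)$ changes when restricted to $A$.

If $\psi^*\le L/r$, then $\lambda(A)\le2LhW_n$ by \eqref{homoth}. Otherwise $\lambda(A)\le4F(\psi^*/2)\le8h$, because $\{\psi\le\psi^*/2\}$ does not meet $I_n$. So $A$ is covered by $J=\lceil CL\tau\rceil$ cells and by as many blocks, where $\sqrt{\log J}=O(\log L)$. From \eqref{pilot} and $\chi=o(1/L)$ we get $r\sup_A|\check d_Q-d|=o_\pr(1/\log L)$. Lemma~\ref{lem:anti} for $S=(A\cap I_n)/h$ shows that $\check d_Q$ is admissible.

\emph{The case $W_n\ge\sqrt\tau$.} Let $\bar d$ be the blockwise average of the values $d(i/n)$ for $b=hL^3$. By \eqref{noise}, $r\|\check d_A-\bar d\|_\infty=o_\pr(L^{-1/2})$. In view of Lemma~\ref{lem:anti}, it remains to prove that whp
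\begin{equation}\label{avg}
|M(\bar d)-M(d)|\le5/L .
\end{equation}
We may assume that $d_\infty>0$. Let $A=\{r\psi\le L\}$, and let $\Bc$ be the set of points within distance $hL^5$ of an endpoint of a component of $A$.

If $t\in A\setminus\Bc$, convexity gives $r|d'|\le2L/(hL^5)$ on the block of $t$. Hence $r|\bar d-d|\le2/L$ on $A\setminus\Bc$. By \eqref{homoth}, the set $\{r\psi\le1/L\}$ has measure at least $h\sqrt\tau/L$, so it is not contained in $\Bc$. It follows that $0\le r(d_\infty-\|\bar d\|_\infty)\le3/L$.

Now consider $|re+Z_h|-rd_\infty$ for $e=d$ and for $e=\bar d$. Outside $A\cup\Bc$ it is at most $\|Z_h\|_\infty-L$, since the blocks of such points do not meet $A$. On $\Bc$ it is at most $\sup_\Bc|Z_h|=O_\pr(\sqrt{\log L})$. On the other hand, $(I_n\cap\{r\psi\le1\})\setminus\Bc$ has measure at least $h\sqrt\tau/2$. It thus contains at least $\sqrt\tau/8$ points at mutual distances at least $2h$. At these points the values of $\operatorname{sgn}(d)Z_h$ are independent standard normal variables, and whp their maximum exceeds $\frac12\log L$. So whp both suprema over $I_n$ equal the suprema over $(I_n\cap A)\setminus\Bc$, and these differ by at most $2/L$. This proves \eqref{avg}.
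\end{proof}

The last proof combines the usual mixture of bumps for sup-norm problems \citep[see][]{LT} with a category argument in the spirit of \citet{LS}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We work along a subsequence on which $nh^7L^{13}\ge c$, so that $h=n^{-1/7+o(1)}$. Fix a smooth function $V:\R\to[0,1]$ that vanishes outside $[0,1]$ and equals one on $[1/3,2/3]$. With $\ell_n=\sqrt{2\log(1/h)}$ and a constant $x>0$, put
\[
\delta_n=x/(r\ell_n),\qquad l_n=\big(\delta_n\sup|V'''|\big)^{1/3}=n^{-1/7+o(1)}.
\]
We can fix $x$ so small that
\begin{equation}\label{energy}
\delta_n^2(nl_n+1)\le Cx^{7/3}L\,(nh^7L^{13})^{-1/6}+o(1)\le L/10 .
\end{equation}
Put $\epsilon=\frac12\{(1-\alpha)^{e^{-x}}-(1-\alpha)\}>0$.

Let $\Fc_0$ be the set of functions $\mu\ge1$ for which $\mu''$ is $1$-Lipschitz and $\Ec$ contains an interval of positive length. Let $\Fc$ be its closure in $C[0,1]$. By the Arzel\`a--Ascoli theorem, each member of $\Fc$ has a $1$-Lipschitz second derivative. Suppose, for a contradiction, that
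\[
R_n(\mu):=\ex_\mu|H_{n,\mu}(\hat q_n)-(1-\alpha)|\to0\qquad\text{for every }\mu\in\Fc .
\]
For fixed large $n$, the function $R_n$ is continuous on $\Fc$. Indeed, $d_\infty$ is continuous in $\mu$, and so is $\pr_\mu$ in total variation. Also, $\hat d_{\infty,n}$ is a non-zero seminorm of the data and thus has a continuous distribution function. By Baire's theorem, one of the closed sets $\{\sup_{n\ge n_0}R_n\le\epsilon\}$ contains a ball of $\Fc$. Its center $\mu_0$ can be taken in $\Fc_0$.

The extremal set of $\mu_0$ contains $J\asymp1/l_n$ disjoint intervals $U_j=[s_j,s_j+l_n]$. Put
\[
\mu_j(t)=\mu_0(t)+\delta_nV\big((t-s_j)/l_n\big),\qquad j=1,\dots,J .
\]
Since $\mu_0$ is constant on $U_j$, the choice of $l_n$ gives $\mu_j\in\Fc_0$. Also $\|\mu_j\|_\infty=\|\mu_0\|_\infty+\delta_n$. For large $n$ all $\mu_j$ lie in the ball, so $R_n(\mu_j)\le\epsilon$.

We next compare $H_{n,\mu_j}$ with $H_{n,\mu_0}$. Let $\tilde u_n$ be the centering of Corollary~\ref{cor} for $\mu_0$, so that $\tilde u_n^2=\ell_n^2+O(1)$. Fix $z\in\R$ and put $u=\tilde u_n+z/\ell_n$. The event
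\[
\Big\{\sup_{I_n}|r\mu_j+Z_h|\le r\|\mu_0\|_\infty+u\Big\}
\]
can differ from the same event for $j=0$ only if $\sup_{U_j}|Z_h|>u-x/\ell_n$. By \eqref{tail}, this has probability $O(l_n+h)$. Lemma~\ref{lem:gauss} and Corollary~\ref{cor} now show that, uniformly in $j$,
\[
\pr_{\mu_j}\big(r(\hat d_{\infty,n}-\|\mu_0\|_\infty)\le\tilde u_n+z/\ell_n\big)\to\Gum(z).
\]
The convergence is uniform in $z$, as the limit is continuous. Since $r\delta_n=x/\ell_n$ and $\Gum(z+x)=\Gum(z)^{e^{-x}}$, it follows that
\begin{equation}\label{shift}
\max_{1\le j\le J}\sup_y\big|H_{n,\mu_j}(y)-H_{n,\mu_0}(y)^{e^{-x}}\big|\to0 .
\end{equation}

Finally, the likelihood ratios of the $\pr_{\mu_j}$ with respect to $\pr_{\mu_0}$ are independent under $\pr_{\mu_0}$. By \eqref{energy}, their second moments are at most $n^{1/10}$. Their average thus has variance at most $n^{1/10}/J\to0$, and the total variation distance between $J^{-1}\sum_j\pr_{\mu_j}$ and $\pr_{\mu_0}$ tends to zero. Using \eqref{shift} and then $R_n(\mu_0)\to0$, we conclude that
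\[
\epsilon\ge\frac1J\sum_{j=1}^JR_n(\mu_j)=\ex_{\mu_0}\big|H_{n,\mu_0}(\hat q_n)^{e^{-x}}-(1-\alpha)\big|+o(1)\to2\epsilon ,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aue and Horv\'ath(2013)]{AH}
Aue, A. and L. Horv\'ath (2013). Structural breaks in time series. \emph{J. Time Series Anal.} 34, 1--16.

\bibitem[Aza\"is and Wschebor(2009)]{AW}
Aza\"is, J.-M. and M. Wschebor (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.

\bibitem[Bastian(2026)]{B26}
Bastian, P. (2026). Selfnormalization for relevant inference with supremum-type statistics. arXiv:2607.27818.

\bibitem[Bastian and Dette(2025)]{BD}
Bastian, P. and H. Dette (2025). Multiscale detection of practically significant changes in a gradually varying time series. arXiv:2504.15872.

\bibitem[Berkes et~al.(2014)]{BLW}
Berkes, I., W. Liu and W. B. Wu (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.

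\bibitem[B\"ucher, Dette and Heinrichs(2021)]{BDH}
B\"ucher, A., H. Dette and F. Heinrichs (2021). Are deviations in a gradually varying mean relevant? A testing approach based on sup-norm estimators. \emph{Ann. Statist.} 49, 3583--3617. arXiv:2002.06143.

\bibitem[Chernozhukov et~al.(2017)]{CCK}
Chernozhukov, V., D. Chetverikov and K. Kato (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

\bibitem[Dette and Wu(2019)]{DW}
Dette, H. and W. Wu (2019). Detecting relevant changes in the mean of nonstationary processes: a mass excess approach. \emph{Ann. Statist.} 47, 3578--3608.

\bibitem[H\"ardle and Marron(1991)]{HM}
H\"ardle, W. and J. S. Marron (1991). Bootstrap simultaneous error bars for nonparametric regression. \emph{Ann. Statist.} 19, 778--796.

\bibitem[Heinrichs(2026)]{H26}
Heinrichs, F. (2026). Testing for stable intervals in non-stationary time series. arXiv:2608.24194.

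\bibitem[H\"usler(1990)]{Hu}
H\"usler, J. (1990). Extreme values and high boundary crossings of locally stationary Gaussian processes. \emph{Ann. Probab.} 18, 1141--1158.

\bibitem[Le~Cam and Schwartz(1960)]{LS}
Le Cam, L. and L. Schwartz (1960). A necessary and sufficient condition for the existence of consistent estimates. \emph{Ann. Math. Statist.} 31, 140--150.

\bibitem[Lepski and Tsybakov(2000)]{LT}
Lepski, O. V. and A. B. Tsybakov (2000). Asymptotically exact nonparametric hypothesis testing in sup-norm and at a fixed point. \emph{Probab. Theory Related Fields} 117, 17--48.

\bibitem[M\"uller(1989)]{Mu}
M\"uller, H.-G. (1989). Adaptive nonparametric peak estimation. \emph{Ann. Statist.} 17, 1053--1069.

\bibitem[Rychlik(1990)]{Ry}
Rychlik, I. (1990). New bounds for the first passage, wave-length and amplitude densities. \emph{Stochastic Process. Appl.} 34, 313--339.

\bibitem[Vogt and Dette(2015)]{VD}
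Vogt, M. and H. Dette (2015). Detecting gradual changes in locally stationary processes. \emph{Ann. Statist.} 43, 713--740.

\bibitem[Wu and Zhao(2007)]{WZ}
Wu, W. B. and Z. Zhao (2007). Inference of trends in time series. \emph{J. R. Stat. Soc. Ser. B} 69, 391--410.

\end{thebibliography}

\end{document}
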